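\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\tf}[1]{\langle #1\rangle_{\alpha}}

\begin{document}

\title{Sharp weak convergence rates for numerical approximations of stochastic partial differential equations in the full subcritical regime and under minimal smoothness}
\author{Claude}
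\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Euler-type approximations of semilinear parabolic stochastic partial differential equations (SPDEs) are expected to converge weakly at twice their strong rate. For general nonlinear diffusion coefficients this has been proved when the strong rate is essentially $1/4$ or more and the data have at least three derivatives. We prove it for every positive strong rate below $1/2$, in UMD Banach spaces with type 2, for data with just one Lipschitz continuous derivative. More generally, if the coefficients and the test function have $\alpha$-H\"older continuous derivatives, then the weak rate is $1+\alpha$ times the strong rate, and this is optimal for every $\alpha\in(0,1]$. No nondegeneracy is assumed, and functionals of the whole path are allowed. The method also gives the weak error bound $N^{-1}\log N$ for the Euler--Maruyama scheme for degenerate stochastic differential equations with $C^{1,1}$ data. The proof uses neither Kolmogorov equations nor Malliavin derivatives. It deduces weak rates from strong rates through an exact averaging identity for the linear response of a discrete scheme.
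\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this article is the rule that the weak order of an Euler-type scheme is twice its strong order. For stochastic ordinary differential equations (SODEs) with smooth coefficients the rule is classical \cite{KP}. For semilinear parabolic SPDEs
\begin{equation}\label{eq:SPDE}
dX_t=[AX_t+F(X_t)]\,dt+B(X_t)\,dW_t,\qquad X_0=\xi,
\end{equation}
the roughness of the problem is described by a number $\kappa$ such that $e^{tA}F$ and $e^{tA}B$ blow up at most like $t^{-\kappa}$ and $t^{-\kappa/2}$ as $t\downarrow0$. In the whole subcritical range $\kappa<1$, Lipschitz continuity of the coefficients gives well-posedness and the strong rate $(1-\kappa)/2$ (cf., e.g., \cite{CvN}). The expected weak rate is therefore $1-\kappa$.

For general nonlinear $B$, much less has been proved. Hefter, Jentzen, \& Kurniawan \cite[Corollary~8.1]{HJK} assume four Lipschitz continuous derivatives and $\kappa<4/7$, and they obtain every weak rate below
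\[
1-\kappa-6\max\{\kappa-\tfrac12,0\}.
\]
This is essentially sharp for $\kappa\le1/2$, which just reaches the heat equation with space-time white noise on an interval. For $\kappa>7/13$ it is worse than the strong rate. The following theorem determines the weak rate for all $\kappa\in(0,1)$, together with its exact dependence on the smoothness of the data. The norm $\|g\|_{1,\alpha}$ is the sum of $\|g(0)\|$, the supremum of $\|g'\|$, and the $\alpha$-H\"older constant of $g'$.

\begin{theorem}\label{thm:intro}
Let $T\in(0,\infty)$, $\kappa\in(0,1)$, $\alpha\in(0,1]$. Let $V$ be a separable UMD Banach space with type 2, let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, and let $A$ generate a strongly continuous analytic semigroup on $V$, with extrapolation space $V_{-1}$. Let $\xi\in V$, $F\colon V\to V_{-1}$, $B\colon V\to L(U,V_{-1})$. Assume that $e^{tA}F$ maps $V$ to $V$, that $e^{tA}B$ maps $V$ to $\gamma(U,V)$, and that
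\begin{equation}\label{eq:introhyp}
\sup_{t\in(0,T]}\Big[t^{\kappa}\|e^{tA}F\|_{1,\alpha}+t^{\kappa/2}\|e^{tA}B\|_{1,\alpha}\Big]<\infty .
\end{equation}
Let $X$ be the mild solution of \eqref{eq:SPDE}. For $N\in\N$ and $h=T/N$ define the exponential Euler approximation by $Y^N_0=\xi$ and
\[
Y^N_{n+1}=e^{hA}Y^N_n+h\,e^{hA}F(Y^N_n)+\int_{nh}^{(n+1)h}e^{hA}B(Y^N_n)\,dW_s .
\]
Let $\varphi\colon V\to\R$ have a globally $\alpha$-H\"older continuous Fr\'echet derivative. Then there is $C<\infty$ such that
\begin{equation}\label{eq:introrate}
\big|\E[\varphi(X_T)]-\E[\varphi(Y^N_N)]\big|\le C\,N^{-(1+\alpha)(1-\kappa)/2}\qquad\text{for all }N\in\N .
\end{equation}
For all $T,\kappa,\alpha$ there are data as above for which the reverse inequality holds, with a positive constant, for all large $N$.
\end{theorem}

Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:SPDE} and Proposition~\ref{prop:lower} below. For $\alpha=1$ it gives the rate $1-\kappa$, with no $\varepsilon$-loss and no logarithm. Proposition~\ref{prop:lower} shows that more smoothness does not improve this rate. It also shows that the rate is lost as soon as either the coefficients or the test function are only of class $C^{1,\alpha}$ with $\alpha<1$.

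Condition \eqref{eq:introhyp} holds whenever $F$ and $B$ have finite $\|\cdot\|_{1,\alpha}$-norm as maps into the spaces $V_{-\kappa}$ and $\gamma(U,V_{-\kappa/2})$ used in \cite{HJK}. The constant in \eqref{eq:introrate} is proportional to a norm of $\varphi'$, so vector-valued test functions are covered by the Hahn--Banach theorem. Hence Theorem~\ref{thm:intro} contains \cite[Corollary~8.1]{HJK}. We also prove the following.
\begin{itemize}
\item The function $t^{-\kappa}$ may be replaced by a more general integrable singularity, such as $t^{-1}|\log t|^{-2}$. Linear-implicit Euler steps, spectral Galerkin projections, and functionals of the whole trajectory are also treated (Section~\ref{sec:SPDE}).
\item For the nonlinear stochastic heat equation on $(0,1)^d$ with noise covariance $|x-y|^{-\beta}$, $0<\beta<\min\{2,d\}$, and with $C^{1,1}$ data, every weak rate below $1-\beta/2$ in time and below $2-\beta$ in space holds (Section~\ref{sec:heat}). The result of \cite{HJK} gives this temporal rate only for $\beta\le1$.
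\item For SODEs with possibly degenerate $C^{1,\alpha}$ data, the Euler--Maruyama scheme has weak error $O(N^{-(1+\alpha)/2})$ if $\alpha<1$ and $O(N^{-1}\log N)$ if $\alpha=1$ (Corollary~\ref{cor:EM}). We do not know whether this logarithm is needed.
\end{itemize}

We next compare these results with earlier work. The doubling rule was proved for linear equations by Debussche \& Printems \cite{DP} and for nonlinear equations with essentially affine $B$ by Debussche \cite{D}. General $B$ with $\kappa\le1/2$ and at least four derivatives are treated in \cite{CJK,JK} in Hilbert spaces and in \cite{HJK} in Banach spaces. Br\'ehier \& Debussche \cite{BD} obtain the rate $1/2-\varepsilon$ for one-dimensional equations with white noise and three times differentiable Nemytskii coefficients. Equations with an additional Poisson noise are studied in \cite{CHLW}. The threshold $1/2$ in \cite{HJK} comes from the Kolmogorov equation: the derivatives of its solution are controlled only in negative norms of total order less than $1/2$.

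For additive noise, duality arguments need only two derivatives \cite{AKrL}, and path functionals have been treated in \cite{AKoL,BHS}. Br\'ehier \cite{Br} showed that for merely Lipschitz test functions the weak rate can drop to the strong rate. For SODEs, rates under H\"older assumptions are known in the uniformly elliptic case \cite{MP}. Without ellipticity, the results of order one that we are aware of use at least three derivatives \cite{CKL,KP}. Weak rates for finite dimensional Volterra equations were recently obtained in \cite{DYJ,JD}. In particular, Jin \& Dai \cite{JD} interpolate between the exact and the discretized kernel and use Gaussian integration by parts.

Our proof also regards a scheme as a perturbation $\delta$ of the diffusion kernel of a Volterra equation. Put $H=(1-\kappa)/2$. The perturbation is concentrated near the diagonal, so that its $L^2$-norm is of order $h^H$ while its $L^1$-norm is only of order $h^{H+1/2}$. Up to $O(h^{(1+\alpha)H})$, the weak error is a linear functional $\Lambda(\delta)$. Let $\Lambda_j$ be the corresponding functional for the Euler scheme with step size $h_j=2^{-j}T$. We use two facts.
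\begin{enumerate}[(a)]
\item Strong convergence shows that $\Lambda-\Lambda_j$ has norm $O(h_j^{\alpha H})$ on $L^2$-kernels.
\item The scheme depends on the noise only through its increments. As a result, $\Lambda_j(\delta)$ depends only on the averages of $\delta$ over the cells of the grid. These averages have $L^2$-norm $O(h_j^{-1/2}h^{H+1/2})$.
\end{enumerate}
A telescoping sum over all scales $h_j\ge h$ then gives
\[
|\Lambda(\delta)|\lesssim\sum_{h_j\ge h}h_j^{\alpha H-1/2}\,h^{H+1/2}\lesssim h^{(1+\alpha)H}.
\]
The linearized error equation is classical \cite{KuP}, and it is also the starting point of the duality method in \cite{CKL,AKrL}. Conditioning on increments goes back at least to Clark \& Cameron \cite{CC}, and telescoping over step sizes is familiar from multilevel Monte Carlo methods \cite{G}. The new ingredient is the identity in (b), which is Proposition~\ref{prop:average}, and its use in place of integration by parts. It costs no derivative of the data.

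\subsection{Notation}\label{sec:notation}

All Banach spaces are real, and $\gamma(U,V)$ is the space of $\gamma$-radonifying operators. We write $\fl{t}_h$ for the largest integer multiple of $h$ not exceeding $t$. For $\alpha\in(0,1]$ and a map $g$ between Banach spaces put
\[
\|g\|_\alpha=\|g(0)\|+\sup_{x\ne y}\frac{\|g(x)-g(y)\|}{\max\{\|x-y\|^\alpha,\|x-y\|\}} .
\]
If $g$ is Fr\'echet differentiable, let $\|g'\|_\infty=\sup_x\|g'(x)\|$, let $[g']_\alpha$ be the $\alpha$-H\"older constant of $g'$, and put
\[
\|g\|_{1,\alpha}=\|g(0)\|+\|g'\|_\infty+[g']_\alpha,\qquad \tf{g}=\|g'(0)\|+[g']_\alpha .
\]
We have $\|g(x)\|\le\|g\|_\alpha(1+\|x\|)$ and $\|g\|_\alpha\le\|g\|_{1,\alpha}$. The fundamental theorem of calculus gives
\begin{equation}\label{eq:taylor}
\|g(y)-g(x)-g'(x)(y-x)\|\le[g']_\alpha\|y-x\|^{1+\alpha}.
\end{equation}
Since $g(x+v)-g(x+w)=\int_0^1g'(x+w+z(v-w))(v-w)\,dz$, we also have
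\begin{equation}\label{eq:shift}
\begin{split}
\|g(\cdot+v)-g(\cdot+w)\|_\alpha&\le\|g\|_{1,\alpha}\|v-w\|,\\
\|g'(\cdot+v)-g'(\cdot+w)\|_\infty&\le\|g\|_{1,\alpha}\|v-w\|^\alpha .
\end{split}
\end{equation}

\subsection{General setting}\label{sec:general}

Let $T\in(0,\infty)$, $\alpha\in(0,1]$, and let $V$ be a separable UMD Banach space with type 2. Let $U$ be a separable Hilbert space with orthonormal basis $(u_l)$. Let $W$ be a cylindrical Wiener process on $U$ with respect to a normal filtration, and let $W^l$ be its component along $u_l$. For every $p\in[2,\infty)$ there is $\Upsilon_p<\infty$ such that
\begin{equation}\label{eq:BDG}
\Big\|\int_0^T\Phi_s\,dW_s\Big\|_{L^p(\Omega;V)}\le\Upsilon_p\Big(\int_0^T\|\Phi_s\|^2_{L^p(\Omega;\gamma(U,V))}\,ds\Big)^{1/2}
\end{equation}
for all measurable adapted $\Phi$ for which the right side is finite \cite[Corollary~3.10]{NVW07}. No other geometric property of $V$ is used.

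For a measurable process $Z\colon[0,T]\times\Omega\to V$ let
\[
\tn{Z}_p=\sup_{t\in[0,T]}\|Z_t\|_{L^p(\Omega;V)} .
\]
Modifications are identified, and stochastic integrals depending measurably on a parameter are taken in a jointly measurable version.

Let $q\in[2,\infty)$, let $\mu$ be a Borel probability measure on $[0,T]$, let $\VV=L^q(\mu;V)$, and let $\varphi\colon\VV\to\R$ satisfy $\tf{\varphi}<\infty$. By Fubini's theorem, a measurable process with $\tn Z_q<\infty$ defines a $\VV$-valued random variable, and
\begin{equation}\label{eq:path}
\|Z\|_{L^2(\Omega;\VV)}\le\tn{Z}_q .
\end{equation}
Functions of the terminal value correspond to the Dirac measure at $T$.

\subsection{An auxiliary lemma}

The following standard facts will be used to condition on the increments of $W$.

\begin{lemma}\label{lem:CM}
Assume the setting in Section~\ref{sec:general}, and fix a partition of $[0,T)$ into finitely many intervals. Let $\G$ be the completed $\sigma$-algebra generated by the increments of all $W^l$ over these intervals. Let $\Theta$ be the set of functions $\theta\colon[0,T)\to\operatorname{span}\{u_l\}$ which are constant on each interval, and put
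\[
\cE(\theta)=\exp\Big(\int_0^T\langle\theta_s,dW_s\rangle-\frac12\int_0^T\|\theta_s\|^2\,ds\Big).
\]
\begin{enumerate}[(i)]
\item If $\theta\in\Theta$ and $\Phi$ is as in \eqref{eq:BDG} with $p=2$, then
\[
\E\Big[\cE(\theta)\int_0^T\Phi_s\,dW_s\Big]=\E\Big[\cE(\theta)\int_0^T\Phi_s\theta_s\,ds\Big].
\]
\item If $Z\in L^2(\Omega;V)$ and $\E[\cE(\theta)Z]=0$ for all $\theta\in\Theta$, then $\E[Z|\G]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By applying continuous linear functionals we may assume $V=\R$. The martingale $\cE_t$ with terminal value $\cE(\theta)$ satisfies $d\cE_t=\cE_t\langle\theta_t,dW_t\rangle$. By It\^o's isometry the left side in (i) equals $\int_0^T\E[\cE_s\Phi_s\theta_s]\,ds$. As $\Phi$ is adapted, $\cE_s$ may be replaced here by $\cE(\theta)$. Item (ii) holds because exponentials of finite linear combinations of the Gaussian variables generating $\G$ span a dense subspace of $L^2(\Omega,\G)$.
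\end{proof}

\section{Strong perturbation estimates for stochastic Volterra equations}\label{sec:strong}

\subsection{Setting}\label{sec:setV}

Assume the setting in Section~\ref{sec:general}, and let $k\colon(0,T]\to[0,\infty)$ be integrable. A \emph{kernel} is a Borel map $g(t,s,x)$ from $[0,T]^2\times V$ to $V$ or to $\gamma(U,V)$ which is continuous in $x$. It is a \emph{Volterra kernel} if it vanishes for $s\ge t$. For $i\in\{1,2\}$ let
\[
|g|_i=\sup_{t\in[0,T]}\Big(\int_0^T\|g(t,s,\cdot)\|_\alpha^i\,ds\Big)^{1/i},\qquad
|g|_i'=\sup_{t\in[0,T]}\Big(\int_0^T\|\partial_xg(t,s,\cdot)\|_\infty^i\,ds\Big)^{1/i}.
\]
The second quantity is used only for kernels that are continuously differentiable in $x$. The integrands are measurable because $V$ is separable.

A \emph{model} is a pair $\m=(f,b)$ of Volterra kernels, with values in $V$ and $\gamma(U,V)$ respectively, such that
\begin{equation}\label{eq:model}
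\|f(t,s,\cdot)\|_{1,\alpha}+\|b(t,s,\cdot)\|_{1,\alpha}^2\le k(t-s)\qquad\text{for }s<t .
\end{equation}
Its \emph{solution} is the adapted process $X$ with $\tn X_2<\infty$ and $X=\Psi(X)$, where
\[
\Psi(Z)_t=\int_0^tf(t,s,Z_s)\,ds+\int_0^tb(t,s,Z_s)\,dW_s .
\]
For adapted processes $Z$ and $\gamma(U,V)$-valued kernels $g$ with $|g|_2<\infty$ put
\begin{align*}
(\K Z)_t&=\int_0^t\partial_xf(t,s,X_s)Z_s\,ds+\int_0^t\partial_xb(t,s,X_s)Z_s\,dW_s,\\
R(g)_t&=\int_0^Tg(t,s,X_s)\,dW_s .
\end{align*}
The process $R(g)$ is adapted if $g$ is a Volterra kernel. Objects belonging to a second model $\tilde\m=(\tilde f,\tilde b)$ carry a tilde. We use the distances
\[
e(\m,\tilde\m)=|\tilde f-f|_1+|\tilde b-b|_2,\qquad
\rho(\m,\tilde\m)=e(\m,\tilde\m)^\alpha+|\tilde f-f|_1'+|\tilde b-b|_2' .
\]
In Sections~\ref{sec:strong} and~\ref{sec:weak}, unless stated otherwise, $C$ denotes constants depending only on $T,\alpha,q,k$, the constants in \eqref{eq:BDG}, and the exponent $p$ under consideration. In particular, \eqref{eq:model} gives $e(\m,\tilde\m)\le C$.

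\subsection{A priori bounds and strong perturbations}

\begin{lemma}\label{lem:strong}
Assume the setting in Section~\ref{sec:setV}. Every model has a unique solution. For all models $\m,\tilde\m$, all $p\in[2,\infty)$, and all $Z,g$ as above, the following hold.
\begin{enumerate}[(i)]
\item $\tn X_p\le C$ and $\tn{R(g)}_p\le C|g|_2$.
\item If $\tn Z_p<\infty$, then $(1-\K)^{-1}Z=\sum_{n\ge0}\K^nZ$ converges in $\tn\cdot_p$, and $\tn{(1-\K)^{-1}Z}_p\le C\tn Z_p$.
\item $\tn{\tilde X-X}_p\le Ce(\m,\tilde\m)$.
\item $\tn{\tilde R(g)-R(g)}_p\le Ce(\m,\tilde\m)^\alpha|g|_2$.
\item $\tn{(\tilde\K-\K)Z}_p\le C\rho(\m,\tilde\m)\tn Z_{2p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda>0$ so large that
\[
\int_0^Te^{-\lambda s}k(s)\,ds+\Upsilon_p\Big(\int_0^Te^{-2\lambda s}k(s)\,ds\Big)^{1/2}\le\frac12 .
\]
Equip the Banach space of adapted processes with $\tn Z_p<\infty$ with the equivalent norm $\sup_te^{-\lambda t}\|Z_t\|_{L^p(\Omega;V)}$. By \eqref{eq:BDG} and \eqref{eq:model}, the map $\Psi$ has Lipschitz constant at most $1/2$ in this norm, and $\tn{\Psi(0)}_p\le C$. Its fixed point does not depend on $p$, by uniqueness for $p=2$. This proves existence, uniqueness, and the first bound in (i). The second bound follows from \eqref{eq:BDG}. The operator $\K$ also has norm at most $1/2$, which gives (ii).

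The contraction property and (i) yield
\[
\tn{\tilde X-X}_p\le C\tn{\tilde\Psi(\tilde X)-\Psi(\tilde X)}_p\le Ce(\m,\tilde\m),
\]
which is (iii). By \eqref{eq:BDG}, the left side of (iv) is at most
\[
C|g|_2\big(\tn{\tilde X-X}_p^\alpha+\tn{\tilde X-X}_p\big),
\]
so (iv) follows from (iii). Finally,
\begin{multline*}
\|\partial_x\tilde b(t,s,\tilde X_s)-\partial_xb(t,s,X_s)\|\\
\le\|\partial_x(\tilde b-b)(t,s,\cdot)\|_\infty+k(t-s)^{1/2}\|\tilde X_s-X_s\|^\alpha ,
\end{multline*}
and the same holds for $f$ with $k$ in place of $k^{1/2}$. Now \eqref{eq:BDG}, H\"older's inequality, and (iii) give (v).
\end{proof}

\subsection{The linear response}

Let $g,g^\circ$ be $\gamma(U,V)$-valued kernels with $|g|_2+|g^\circ|_2<\infty$, where $g$ is a Volterra kernel. The \emph{linear response} of the model $\m$ is
\begin{equation}\label{eq:Lambda}
\Lambda(g,g^\circ)=\E\Big[\varphi'(X)\Big(R(g^\circ)+\sum_{n\ge1}\K^nR(g)\Big)\Big].
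\end{equation}
It is linear in the pair $(g,g^\circ)$. We keep the two arguments separate because they will be averaged differently. Lemma~\ref{lem:strong} and \eqref{eq:path} show that
\begin{equation}\label{eq:Lambdabound}
\|\varphi'(X)\|_{L^2(\Omega;\VV^*)}\le C\tf\varphi,\qquad
|\Lambda(g,g^\circ)|\le C\tf\varphi\big(|g|_2+|g^\circ|_2\big).
\end{equation}

\begin{lemma}[Linearization of the weak error]\label{lem:linear}
Assume the setting in Section~\ref{sec:setV}, let $\m,\tilde\m$ be models, and let $\delta=\tilde b-b$. Then
\[
\big|\E[\varphi(\tilde X)]-\E[\varphi(X)]-\Lambda(\delta,\delta)\big|\le C\tf\varphi\big(|\tilde f-f|_1+|\delta|_2^{1+\alpha}\big).
\]
\end{lemma}

\begin{proof}
Put $D=\tilde X-X$ and $e=e(\m,\tilde\m)$. Then $D=\K D+R(\delta)+Z$, where
\[
Z_t=\int_0^t(\tilde f-f)(t,s,\tilde X_s)\,ds+\big(\tilde R(\delta)-R(\delta)\big)_t+\big(\Psi(\tilde X)-\Psi(X)-\K D\big)_t .
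\]
By Lemma~\ref{lem:strong}, the first two terms have $\tn\cdot_q$-norm at most $C|\tilde f-f|_1$ and $Ce^{1+\alpha}$. By \eqref{eq:taylor} and \eqref{eq:BDG}, the third has norm at most $C\tn D_{2q}^{1+\alpha}\le Ce^{1+\alpha}$. Hence
\[
\tn{D-(1-\K)^{-1}R(\delta)}_q\le C\big(|\tilde f-f|_1+e^{1+\alpha}\big).
\]
Moreover, \eqref{eq:taylor} and \eqref{eq:path} give
\[
\E\big|\varphi(\tilde X)-\varphi(X)-\varphi'(X)D\big|\le C\tf\varphi e^{1+\alpha}.
\]
Combine these two bounds with \eqref{eq:Lambdabound}, and note that $e^{1+\alpha}\le C(|\tilde f-f|_1+|\delta|_2^{1+\alpha})$.
\end{proof}

\begin{lemma}[Continuity of the linear response]\label{lem:cont}
Assume the setting in Section~\ref{sec:setV}. For all models $\m,\tilde\m$ and all $g,g^\circ$ as in \eqref{eq:Lambda},
\[
\big|(\tilde\Lambda-\Lambda)(g,g^\circ)\big|\le C\tf\varphi\,\rho(\m,\tilde\m)\big(|g|_2+|g^\circ|_2\big).
\]
\end{lemma}

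\begin{proof}
Put $\rho=\rho(\m,\tilde\m)$, and let
\[
Z=R(g^\circ)-R(g)+(1-\K)^{-1}R(g)
\]
be the process appearing in \eqref{eq:Lambda}. We have the resolvent identity
\[
(1-\tilde\K)^{-1}-(1-\K)^{-1}=(1-\tilde\K)^{-1}(\tilde\K-\K)(1-\K)^{-1}.
\]
Thus Lemma~\ref{lem:strong}, applied with $p=q$ and $p=2q$, yields
\[
\tn{\tilde Z}_q\le C\big(|g|_2+|g^\circ|_2\big),\qquad \tn{\tilde Z-Z}_q\le C\rho\big(|g|_2+|g^\circ|_2\big).
\]
It also yields $\|\varphi'(\tilde X)-\varphi'(X)\|_{L^2(\Omega;\VV^*)}\le C\tf\varphi\rho$. The claim follows from \eqref{eq:Lambdabound} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Weak error estimates for stochastic Volterra equations}\label{sec:weak}

\subsection{Setting}\label{sec:setW}

Assume the setting in Section~\ref{sec:setV}. For $j\in\N_0$ let $h_j=2^{-j}T$. The \emph{intervals of level $j$} are the sets $[nh_j,(n+1)h_j)$ with $0\le n<2^j$. The \emph{cells of level $j$} are the nonempty sets
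\[
\{(t,s)\in I\times I'\colon s<t\},
\]
where $I,I'$ are intervals of level $j$. Each cell is a square or a triangle and has area at least $h_j^2/2$.

A model $(f,b)$ \emph{has level $j$} if, for all $t,s,x$,
\[
f(t,s,x)=f(\fl t_{h_j},\fl s_{h_j},x),\qquad b(t,s,x)=b(\fl t_{h_j},\fl s_{h_j},x).
\]
Its kernels then vanish for $s\ge\fl t_{h_j}$, so it describes an explicit scheme. A model of level $j$ also has level $j+1$.

Let $g$ be a kernel with $|g|_2<\infty$. We define two averages of $g$, in both cases for fixed $x$.
\begin{itemize}
\item For $s$ in an interval $I$ of level $j$, let $(\Pi_j^\circ g)(t,s,x)=h_j^{-1}\int_Ig(t,z,x)\,dz$. For $s=T$ let it be zero. This need not be a Volterra kernel, even if $g$ is one.
\item If $g$ is a Volterra kernel, let $\Pi_jg$ be the Volterra kernel which, on each cell of level $j$, equals the mean of $g(\cdot,\cdot,x)$ over that cell. It is zero outside the cells.
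\end{itemize}

\subsection{An averaging identity}

\begin{lemma}\label{lem:avnorm}
Assume the setting in Section~\ref{sec:setW}. Every Volterra kernel $g$ with $|g|_2<\infty$ satisfies
\[
|\Pi_jg|_2+|\Pi_j^\circ g|_2\le3h_j^{-1/2}|g|_1 .
\]
\end{lemma}

\begin{proof}
Fix an interval $I$ of level $j$ and $t\in I$. For $s$ in an interval $I'$ of level $j$, the norm $\|(\Pi_jg)(t,s,\cdot)\|_\alpha$ is at most
\[
a_{I'}=2h_j^{-2}\int_I\int_{I'}\|g(t',s',\cdot)\|_\alpha\,ds'\,dt' .
\]
Since $\sum_{I'}a_{I'}\le2h_j^{-1}|g|_1$, we get $(h_j\sum_{I'}a_{I'}^2)^{1/2}\le2h_j^{-1/2}|g|_1$. The same argument with $a_{I'}=h_j^{-1}\int_{I'}\|g(t,s',\cdot)\|_\alpha\,ds'$ gives $|\Pi_j^\circ g|_2\le h_j^{-1/2}|g|_1$.
\end{proof}

\begin{proposition}[The response of a discrete model depends only on averages]\label{prop:average}
Assume the setting in Section~\ref{sec:setW}, and let $\m$ be a model of level $j$. Then, for all $g,g^\circ$ as in \eqref{eq:Lambda},
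\[
\Lambda(g,g^\circ)=\Lambda(\Pi_jg,\Pi_j^\circ g^\circ).
\]
\end{proposition}

\begin{proof}
By linearity it suffices to show that $\Lambda(g,g^\circ)=0$ if $\Pi_jg=0$ and $\Pi_j^\circ g^\circ=0$. The letters $I,I'$ denote intervals of level $j$, and $\G,\Theta$ are as in Lemma~\ref{lem:CM} for this partition. If a function of time is constant on $I$, we indicate its value there by the argument or index $I$.

The solution satisfies $X_t=X_{\fl t_{h_j}}$ and
\[
X_t=\sum_{I\subseteq[0,t)}\Big(h_jf(t,I,X_I)+\sum_lb(t,I,X_I)u_l\int_IdW^l_s\Big).
\]
Here and below, sums over $l$ converge in $L^2(\Omega;V)$. This follows from \eqref{eq:BDG} and dominated convergence, because the restrictions of an operator in $\gamma(U,V)$ to the first $n$ basis vectors converge to it in norm. By induction over the grid, $X$ is $\G$-measurable.

Call an adapted process $Z$ with $\tn Z_2<\infty$ \emph{invisible} if
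\begin{equation}\label{eq:invisible}
\E\Big[\int_IZ_s\,ds\,\Big|\,\G\Big]=0\quad\text{and}\quad\E\Big[\int_IZ_s\,dW^l_s\,\Big|\,\G\Big]=0\qquad\text{for all }I,l .
\end{equation}

\emph{Step 1: $\E[R(g^\circ)_t|\G]=0$ for all $t$.} For $\theta\in\Theta$, Lemma~\ref{lem:CM}(i) gives
\[
\E[\cE(\theta)R(g^\circ)_t]=\sum_{I'}\E\Big[\cE(\theta)\Big(\int_{I'}g^\circ(t,s,X_{I'})\,ds\Big)\theta_{I'}\Big].
\]
The inner integrals vanish because $\Pi_j^\circ g^\circ=0$. Now apply Lemma~\ref{lem:CM}(ii).

\emph{Step 2: $R(g)$ is invisible.} In the same way,
\[
\E\Big[\cE(\theta)\int_IR(g)_t\,dt\Big]=\sum_{I'}\E\Big[\cE(\theta)\Big(\int_I\int_{I'}g(t,s,X_{I'})\,ds\,dt\Big)\theta_{I'}\Big]=0,
\]
because $g$ is a Volterra kernel with $\Pi_jg=0$. Since $R(g)$ is adapted, a second application of Lemma~\ref{lem:CM}(i) gives
\[
\E\Big[\cE(\theta)\int_IR(g)_t\,dW^l_t\Big]=\langle\theta_I,u_l\rangle\,\E\Big[\cE(\theta)\int_IR(g)_t\,dt\Big]=0 .
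\]
Lemma~\ref{lem:CM}(ii) now yields \eqref{eq:invisible}.

\emph{Step 3: if $Z$ is invisible, then $\E[(\K Z)_t|\G]=0$ for all $t$, and $\K Z$ is invisible.} Fix $t$, and define random operators on $V$ by
\[
M_Iv=\partial_xf(t,I,X_I)v,\qquad M_{I,l}v=\big(\partial_xb(t,I,X_I)v\big)u_l .
\]
They have bounded norms. They are strongly measurable with respect to $\G$, and also with respect to the filtration at the left endpoint of $I$. By the latter property,
\[
(\K Z)_t=\sum_{I\subseteq[0,t)}\Big(M_I\int_IZ_s\,ds+\sum_lM_{I,l}\int_IZ_s\,dW^l_s\Big).
\]
By the former property and \eqref{eq:invisible}, each term has conditional expectation zero given $\G$. Thus $\E[(\K Z)_t|\G]=0$.

The process $\K Z$ is adapted and constant on each $I$. Its two integrals in \eqref{eq:invisible} are therefore $h_j(\K Z)_I$ and $(\K Z)_I\int_IdW^l_s$. The increment $\int_IdW^l_s$ is $\G$-measurable, so both have conditional expectation zero.

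\emph{Conclusion.} By Steps 1--3 and Lemma~\ref{lem:strong}(ii), the process
\[
Z=R(g^\circ)+\sum_{n\ge1}\K^nR(g)
\]
satisfies $\E[Z_t|\G]=0$ for every $t$. By Fubini's theorem, $\E[Z|\G]=0$ in $\VV$. As $\varphi'(X)$ is $\G$-measurable, $\Lambda(g,g^\circ)=\E[\varphi'(X)Z]=0$.
\end{proof}

\subsection{A weak perturbation estimate}

The next theorem is the general form of our result. The approximating model $\tilde\m$ is arbitrary. The discrete models $\m_j$ serve only to measure how well $\m$ can be approximated strongly.

\begin{theorem}\label{thm:main}
Assume the setting in Section~\ref{sec:setW}. Let $\m=(f,b)$ and $\tilde\m=(\tilde f,\tilde b)$ be models, let $\delta=\tilde b-b$, and let $J\in\N_0$. For $0\le j\le J$ let $\m_j$ be a model of level $j$, and put $\rho_j=\rho(\m,\m_j)$. Then
\begin{multline*}
\big|\E[\varphi(\tilde X)]-\E[\varphi(X)]\big|\\
\le C\tf\varphi\bigg[|\tilde f-f|_1+|\delta|_2^{1+\alpha}+\rho_J|\delta|_2+\Big(1+\sum_{j=0}^J2^{j/2}\rho_j\Big)|\delta|_1\bigg].
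\end{multline*}
\end{theorem}

\begin{proof}
Let $\Lambda_j$ be the linear response of $\m_j$, and put $\delta_j=(\Pi_j\delta,\Pi_j^\circ\delta)$. For $j\ge1$, both $\m_j$ and $\m_{j-1}$ have level $j$. Proposition~\ref{prop:average} therefore gives
\[
\Lambda(\delta,\delta)=(\Lambda-\Lambda_J)(\delta,\delta)+\sum_{j=1}^J(\Lambda_j-\Lambda_{j-1})(\delta_j)+\Lambda_0(\delta_0).
\]
By Lemma~\ref{lem:cont}, the first term is bounded by $C\tf\varphi\rho_J|\delta|_2$. Comparing $\Lambda_j$ and $\Lambda_{j-1}$ with $\Lambda$, and using Lemmas~\ref{lem:cont} and~\ref{lem:avnorm}, we obtain
\[
|(\Lambda_j-\Lambda_{j-1})(\delta_j)|\le C\tf\varphi(\rho_j+\rho_{j-1})\,2^{j/2}|\delta|_1 .
\]
By \eqref{eq:Lambdabound} and Lemma~\ref{lem:avnorm}, the last term is bounded by $C\tf\varphi|\delta|_1$. It remains to apply Lemma~\ref{lem:linear}.
\end{proof}

\begin{corollary}[Euler--Maruyama approximations]\label{cor:EM}
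Assume the setting in Section~\ref{sec:general}. Let $\xi\in V$, and let $F\colon V\to V$ and $B\colon V\to\gamma(U,V)$ satisfy $\|F\|_{1,\alpha}+\|B\|_{1,\alpha}<\infty$. Let $X$ solve \eqref{eq:SPDE} with $A=0$, and let $\bar Y^N$ be its piecewise constant Euler--Maruyama approximation with step size $h=T/N$. Then there is $C<\infty$, independent of $N,\mu,\varphi$, such that for all $N\ge2$
\[
\big|\E[\varphi(X)]-\E[\varphi(\bar Y^N)]\big|\le C\tf\varphi\begin{cases}N^{-(1+\alpha)/2},&\alpha<1,\\ N^{-1}\log N,&\alpha=1.\end{cases}
\]
\end{corollary}

\begin{proof}
Take $k$ constant. The processes $X-\xi$ and $\bar Y^N-\xi$ are the solutions of the models
\[
\one_{\{s<t\}}(F,B)(\xi+x)\qquad\text{and}\qquad\one_{\{s<\fl t_h\}}(F,B)(\xi+x).
\]
Thus $|\tilde f-f|_1+|\delta|_1+|\delta|_2^2\le Ch$. Let $\m_j$ be the second model with $h_j$ in place of $h$, so that $\rho_j\le C2^{-j\alpha/2}$. Apply Theorem~\ref{thm:main} to $\varphi(\xi+\cdot)$, with $N\le2^J<2N$.
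\end{proof}

\section{Weak convergence rates for Euler-type approximations of SPDEs}\label{sec:SPDE}

\subsection{Setting}\label{sec:setS}

Assume the setting in Section~\ref{sec:general}. Let $A$ generate a strongly continuous analytic semigroup on $V$. Let $V_{-1}$ be the completion of $V$ under $\|(\eta-A)^{-1}\cdot\|$, where $\eta$ is in the resolvent set of $A$.

Let $r\in(0,1)$ and $L\ge1$. Let $k\colon(0,T]\to(0,\infty)$ be an integrable function such that $t^rk(t)$ is nonincreasing and $k(t/2)\le Lk(t)$. Put
\[
k_F=k,\qquad k_B=k^{1/2},\qquad\omega(\tau)=\Big(\int_0^\tau k(s)\,ds\Big)^{1/2},\qquad m_\tau(t)=\min\{1,\tau/t\},
\]
with $m_\tau(0)=1$. The main example is $k(t)=ct^{-\kappa}$, for which $\omega(\tau)$ is a multiple of $\tau^{(1-\kappa)/2}$.

Let $\xi\in V$, $F\colon V\to V_{-1}$, and $B\colon V\to L(U,V_{-1})$ satisfy
\begin{equation}\label{eq:coeff}
\|e^{tA}G\|_{1,\alpha}\le k_G(t)\qquad\text{for }t\in(0,T],\ G\in\{F,B\}.
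\end{equation}
Such norms always refer to maps from $V$ to $V$ if $G=F$, and from $V$ to $\gamma(U,V)$ if $G=B$. Let $X$ be the mild solution of \eqref{eq:SPDE}, that is, the adapted process with $\tn X_2<\infty$ and
\[
X_t=e^{tA}\xi+\int_0^te^{(t-s)A}F(X_s)\,ds+\int_0^te^{(t-s)A}B(X_s)\,dW_s .
\]

Let $N\in\N$, $h=T/N$, and $\tau\in[h,T]$. Let $S\in L(V_{-1},V)$ satisfy, for $1\le n\le N$ and $G\in\{F,B\}$, the deterministic error estimates
\begin{equation}\label{eq:scheme}
\begin{split}
\|S^n-e^{nhA}\|_{L(V)}&\le L\,m_\tau(nh),\\
\|(S^n-e^{nhA})G\|_{1,\alpha}&\le L\,k_G(nh)\,m_\tau(nh).
\end{split}
\end{equation}
Define $Y_0=\xi$ and
\[
Y_{n+1}=SY_n+hSF(Y_n)+\int_{nh}^{(n+1)h}SB(Y_n)\,dW_s .
\]
The exponential Euler scheme is the case $S=e^{hA}$, $\tau=h$, in which \eqref{eq:scheme} is trivial. Finally, put
\[
\bar Y_t=Y_{\fl t_h/h},\qquad\zeta_t=e^{tA}\xi,\qquad\tilde\zeta_t=S^{\fl t_h/h}\xi .
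\]
In this section, constants $C$ do not depend on $N,\tau,S,\mu,\varphi$.

\subsection{Estimates for the kernels}

For $G\in\{F,B\}$ consider the Volterra kernels
\begin{equation}\label{eq:kernels}
\begin{split}
g_G(t,s,x)&=\one_{\{s<t\}}\,e^{(t-s)A}G(\zeta_s+x),\\
\tilde g_G(t,s,x)&=\one_{\{s<\fl t_h\}}\,S^{(\fl t_h-\fl s_h)/h}G(\tilde\zeta_s+x).
\end{split}
\end{equation}

\begin{lemma}\label{lem:kernels}
Assume the setting in Section~\ref{sec:setS}. Then $\m=(g_F,g_B)$ and $\tilde\m=(\tilde g_F,\tilde g_B)$ are models for the majorant $Ck$, with solutions $X-\zeta$ and $\bar Y-\tilde\zeta$. Moreover,
\begin{gather*}
|\tilde g_F-g_F|_1\le C\omega(\tau)^2,\qquad|\tilde g_B-g_B|_2\le C\omega(\tau),\\
|\tilde g_B-g_B|_1\le C\tau^{1/2}\omega(\tau),\qquad\rho(\m,\tilde\m)\le C\omega(\tau)^\alpha .
\end{gather*}
\end{lemma}

\begin{proof}
Analyticity gives $\|Ae^{tA}\|_{L(V)}\le C/t$ on $(0,T]$. Together with \eqref{eq:scheme}, this shows that
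\begin{equation}\label{eq:zeta}
\|\zeta_s\|+\|\tilde\zeta_s\|\le C,\qquad\|\tilde\zeta_s-\zeta_s\|\le Cm_\tau(s).
\end{equation}
Writing $Ae^{tA}G=Ae^{tA/2}e^{tA/2}G$ and using the ideal property of $\gamma(U,V)$, we also get
\begin{equation}\label{eq:timeder}
\|\tfrac{d}{dt}e^{tA}G\|_{1,\alpha}\le Ck_G(t)/t .
\end{equation}

Let $s<t$ and $nh=\fl t_h-\fl s_h$. If $n=0$, then $t-s<h$ and $m_\tau(t-s)=1$. If $n\ge1$, then $|nh-(t-s)|\le h$ and $nh\ge(t-s)/2$. In both cases \eqref{eq:coeff}, \eqref{eq:scheme}, and \eqref{eq:timeder} yield
\begin{equation}\label{eq:opdiff}
\|\one_{\{n\ge1\}}S^nG-e^{(t-s)A}G\|_{1,\alpha}\le Ck_G(t-s)\,m_\tau(t-s).
\end{equation}
In particular, both pairs satisfy \eqref{eq:model} with $Ck$ in place of $k$. Their solutions are identified from the mild equation and by iterating the recursion for $Y$. In view of Lemma~\ref{lem:strong}, this also shows that $X$ exists and is unique.

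Put $M(t,s)=m_\tau(t-s)+m_\tau(s)\le2$. By \eqref{eq:shift}, \eqref{eq:zeta}, and \eqref{eq:opdiff},
\begin{equation}\label{eq:pointwise}
\begin{split}
\|(\tilde g_G-g_G)(t,s,\cdot)\|_\alpha&\le Ck_G(t-s)M(t,s),\\
\|\partial_x(\tilde g_G-g_G)(t,s,\cdot)\|_\infty&\le Ck_G(t-s)M(t,s)^\alpha .
\end{split}
\end{equation}
Since $k_G$ and $m_\tau$ are nonincreasing,
\[
\big(k_G(s)-k_G(t-s)\big)\big(m_\tau(s)-m_\tau(t-s)\big)\ge0 .
\]
We integrate this inequality over $s\in(0,t)$. Then we use $k_G(s)\le(\tau/s)^{r/2}k_G(\tau)$ for $s\ge\tau$. The result is
\begin{align*}
\int_0^tk_G(t-s)M(t,s)\,ds&\le2\int_0^Tk_G(s)m_\tau(s)\,ds\\
&\le2\int_0^\tau k_G(s)\,ds+\frac4r\,\tau k_G(\tau)\le C\int_0^\tau k_G(s)\,ds .
\end{align*}
The last integral equals $\omega(\tau)^2$ for $G=F$, and it is at most $\tau^{1/2}\omega(\tau)$ for $G=B$. With \eqref{eq:pointwise} and $M^2\le2M$, this proves the first three bounds. H\"older's inequality further gives
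\[
|\tilde g_F-g_F|_1'+\big(|\tilde g_B-g_B|_2'\big)^2\le C\sup_t\int_0^tk(t-s)M(t,s)^\alpha\,ds\le C\omega(\tau)^{2\alpha}.
\]
Since $\omega(\tau)\le\omega(T)$, the bound for $\rho$ follows.
\end{proof}

\subsection{Weak convergence rates}

By Lemma~\ref{lem:strong}(iii), Lemma~\ref{lem:kernels}, and \eqref{eq:zeta}, the strong error at time $T$ is $O(\omega(\tau))$. The weak error is bounded by the power $1+\alpha$ of this quantity.

\begin{theorem}\label{thm:SPDE}
Assume the setting in Section~\ref{sec:setS}. Then
\[
\big|\E[\varphi(X)]-\E[\varphi(\bar Y)]\big|\le C\tf\varphi\Big(\omega(\tau)^{1+\alpha}+\|\tilde\zeta-\zeta\|_{\VV}\Big).
\]
In particular, every $\psi\colon V\to\R$ with $\tf\psi<\infty$ satisfies
\[
\big|\E[\psi(X_T)]-\E[\psi(Y_N)]\big|\le C\tf\psi\,\omega(\tau)^{1+\alpha}.
\]
\end{theorem}

\begin{proof}
Let $\m_j$ be the discrete model in \eqref{eq:kernels} for the exponential Euler scheme with $2^j$ steps. It has level $j$. Lemma~\ref{lem:kernels}, applied to that scheme, gives $\rho_j\le C\omega(h_j)^\alpha$.

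Choose $J$ with $h_J\le\tau<2h_J$. For $\lambda\ge1$ and $\lambda\tau\le T$, the inequality $k(\lambda s)\le\lambda^{-r}k(s)$ implies $\omega(\lambda\tau)\le\lambda^{(1-r)/2}\omega(\tau)$. Hence
\[
\rho_j\le C\,2^{(J-j)(1-r)/2}\,\omega(\tau)^\alpha\qquad\text{for }0\le j\le J,
\]
and therefore
\[
\sum_{j=0}^J2^{j/2}\rho_j\le C\,2^{J/2}\omega(\tau)^\alpha\sum_{j=0}^J2^{-(J-j)r/2}\le C\tau^{-1/2}\omega(\tau)^\alpha .
\]
Note also that $\tau k(T)\le\omega(\tau)^2\le C\omega(\tau)^{1+\alpha}$. Theorem~\ref{thm:main}, applied to $\varphi(\zeta+\cdot)$, and Lemma~\ref{lem:kernels} now give
\[
\big|\E[\varphi(X)]-\E[\varphi(\bar Y+\zeta-\tilde\zeta)]\big|\le C\tf\varphi\,\omega(\tau)^{1+\alpha}.
\]
By the mean value theorem and Lemma~\ref{lem:strong}(i), removing the shift $\zeta-\tilde\zeta$ costs at most $C\tf\varphi\|\tilde\zeta-\zeta\|_\VV$. This proves the first claim. For the second, let $\mu$ be the Dirac measure at $T$ and use $\|\tilde\zeta_T-\zeta_T\|\le C\tau$.
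\end{proof}

\begin{corollary}[Functionals of the trajectory]\label{cor:path}
Assume the setting in Section~\ref{sec:setS} with $S=e^{hA}$, and equip $V^{N+1}$ with the maximum norm. For every $\varepsilon>0$ there is $C<\infty$, independent of $N$, such that every $\psi\colon V^{N+1}\to\R$ with $\tf\psi<\infty$ satisfies
\[
\big|\E[\psi(X_0,X_h,\dots,X_T)]-\E[\psi(Y_0,\dots,Y_N)]\big|\le C\tf\psi N^{\varepsilon}\omega(h)^{1+\alpha}.
\]
\end{corollary}

\begin{proof}
Let $\mu$ be the uniform distribution on the grid, where $\tilde\zeta=\zeta$. The identity map from $\VV$ to $V^{N+1}$ has norm at most $(N+1)^{1/q}$. Regarded as a function $\varphi$ on $\VV$, the function $\psi$ thus satisfies $\tf\varphi\le(N+1)^{2/q}\tf\psi$. Apply Theorem~\ref{thm:SPDE} with $\tau=h$ and $q=\max\{2,2/\varepsilon\}$.
\end{proof}

\subsection{Linear-implicit Euler and spectral Galerkin approximations}

Estimates of the form \eqref{eq:scheme} are standard in deterministic numerical analysis. We verify them in two cases.

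\begin{lemma}\label{lem:schemes}
Let $A,F,B,k$ be as in Section~\ref{sec:setS}.
\begin{enumerate}[(i)]
\item Let $k(t)=ct^{-\kappa}$ with $\kappa\in(0,1)$, and let the semigroup be exponentially stable. Then $S=(1-hA)^{-1}$ satisfies \eqref{eq:scheme} with $\tau=h$ and a constant independent of $N$.
\item Let $S_0\in\{e^{hA},(1-hA)^{-1}\}$ satisfy \eqref{eq:scheme}. Let $P\in L(V)$ be a projection which commutes with the semigroup and satisfies
\[
\|P\|\le L,\qquad\|(1-P)e^{tA}\|\le Lm_\tau(t)\quad\text{for }t\in(0,T].
\]
Then $S=PS_0$ satisfies \eqref{eq:scheme} with a constant independent of $N,\tau,P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G_t$ be one of $e^{tA}$, $e^{tA}F$, $e^{tA}B$, with the corresponding norm, and let $\sigma$ be $0$, $\kappa$, $\kappa/2$, respectively. By analyticity and exponential stability, the $i$-th time derivative of $G_t$ has norm at most $Ct^{-\sigma-i}$ for all $t>0$ and $i\le2$.

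Let $\Gamma_n$ be a sum of $n$ independent standard exponential variables. Then $(1-hA)^{-n}=\E[e^{h\Gamma_nA}]$, so we have to estimate $\E[G_{h\Gamma_n}]-G_{nh}$. For $n\le3$ its norm is at most $Ch^{-\sigma}$, because $\sigma<1$. For $n\ge4$, Taylor's formula and $\E[\Gamma_n]=n$ bound the norm by
\[
Ch^{-\sigma}\,\E\big[(\Gamma_n-n)^2(\Gamma_n^{-2-\sigma}+n^{-2-\sigma})\big]\le C(nh)^{-\sigma}n^{-1}.
\]
In the last step we used that $x^{-2-\sigma}$ times the density of $\Gamma_n$ is at most $Cn^{-2-\sigma}$ times the gamma density with shape parameter $n-2-\sigma$.

(ii) This follows from \eqref{eq:coeff} and the identity
\[
S^n-e^{nhA}=P(S_0^n-e^{nhA})-(1-P)e^{nhA/2}\,e^{nhA/2}.\qedhere
\]
\end{proof}

\section{Lower bounds for the weak error}\label{sec:lower}

Diagonal Gaussian examples are the usual source of lower bounds for weak errors (cf.\ \cite{JK,Br}). We use one with a lacunary spectrum.

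\begin{proposition}\label{prop:lower}
Let $T>0$, $\kappa\in(0,1)$, $\alpha\in(0,1]$, and $H=(1-\kappa)/2$. Let $U=\ell^2$, $V=\R\times\ell^2$, $\xi=0$, and
\begin{gather*}
A(x_0,x)=\big(0,(-2^ix_i)_{i\ge1}\big),\qquad Bu=\big(0,(2^{i\kappa/2}u_i)_{i\ge1}\big),\\
F(x_0,x)=(\psi(x),0),\qquad\psi(x)=\sum_{i\ge1}2^{-i(1+\alpha)H}\big(1-\cos(2^{iH}x_i)\big).
\end{gather*}
Then $\|\psi\|_{1,\alpha}<\infty$ and \eqref{eq:introhyp} holds. There is $c>0$ such that, for all large $N$, the exponential Euler approximation satisfies
\[
\E[\varphi(X_T)]-\E[\varphi(Y_N^N)]\ge\begin{cases}
cN^{-(1+\alpha)H}&\text{for }\varphi(x_0,x)=x_0,\\
cN^{-(1+\alpha)H}&\text{for }\varphi(x_0,x)=\psi(x),\\
cN^{-2H}&\text{for }\varphi(x_0,x)=\|x\|^2 .
\end{cases}
\]
The last two bounds also hold with $F=0$.
\end{proposition}

\begin{proof}
The gradient of $\psi$ has the coordinates $2^{-i\alpha H}\sin(2^{iH}x_i)$, so it is bounded. For $z=\|x-y\|>0$,
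\[
\|\psi'(x)-\psi'(y)\|^2\le\sum_{2^{iH}z\le1}2^{2i(1-\alpha)H}|x_i-y_i|^2+4\sum_{2^{iH}z>1}2^{-2i\alpha H}\le Cz^{2\alpha}.
\]
Furthermore, $\|e^{tA}B\|^2_{\gamma(U,V)}=\sum_i2^{i\kappa}e^{-2^{i+1}t}\le Ct^{-\kappa}$. This proves the first assertion.

Write $x(t)$ and $y(n)$ for the $\ell^2$-components of $X_t$ and $Y^N_n$. They do not depend on $F$. Let $\lambda=2^i$. Then $2^{iH}x_i(t)$ and $2^{iH}y_i(n)$ are centered Gaussian variables with variances
\[
v_i(t)=\frac{1-e^{-2\lambda t}}2\qquad\text{and}\qquad\tilde v_i(n)=v_i(nh)\,\frac{2\lambda h}{e^{2\lambda h}-1} .
\]
For $t\ge nh$ we have $\tilde v_i(n)\le v_i(t)\le1/2$. Thus all terms in
\[
\E[\psi(x(t))]-\E[\psi(y(n))]=\sum_i2^{-i(1+\alpha)H}\big(e^{-\tilde v_i(n)/2}-e^{-v_i(t)/2}\big)
\]
are nonnegative. If $h<1$, there is $i\ge1$ with $2^ih\in[1,2)$. For this $i$ and for $n\ge1$, the difference $v_i(t)-\tilde v_i(n)$ is bounded below by a positive absolute constant. The sum is therefore at least $ch^{(1+\alpha)H}$.

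The choice $t=T$, $n=N$ gives the second bound. Taking $nh=\fl t_h$ and integrating over $t\in[0,T]$ gives the first. The third follows by keeping the same index $i$ in $\sum_i2^{-2iH}(v_i(T)-\tilde v_i(N))$.
\end{proof}

The exponent in Corollary~\ref{cor:EM} is optimal as well. Take $V=\R^2$, $U=\R$, $F=0$, $B(x)=(1,x_1)$, $\xi=0$, and
\[
\varphi(x)=\chi(x)\,|2x_2-x_1^2+T|^{1+\alpha},
\]
where $\chi\ge0$ is smooth, compactly supported, and positive at $(0,-T/2)$. Then $\varphi(X_T)=0$. For the scheme, the expression inside the absolute value equals $T-\sum_n(W_{(n+1)h}-W_{nh})^2$. The central limit theorem and Fatou's lemma give $\liminf_NN^{(1+\alpha)/2}\E[\varphi(\bar Y^N_T)]>0$.

\section{Weak convergence rates for nonlinear stochastic heat equations in arbitrary dimension}\label{sec:heat}

\subsection{Setting}\label{sec:setH}

Let $T>0$, $\alpha\in(0,1]$, $d\in\N$, $\cO=(0,1)^d$, and let $\beta\in(0,2)$ with $\beta\le d$. Let $p\in[4,\infty)$ be so large that
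\[
\kappa=\frac\beta2+\frac dp<1 .
\]
Let $A$ be the Dirichlet Laplacian on $V=L^p(\cO)$, and let $\xi\in V$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, and let $Q\in L(U,L^{2d/\beta}(\cO))$. Let $\mathsf f,\mathsf b\colon\R\to\R$ have bounded and $\alpha$-H\"older continuous derivatives. We consider
\[
dX_t=[\Delta X_t+\mathsf f(X_t)]\,dt+\mathsf b(X_t)\,Q\,dW_t,\qquad X_0=\xi .
\]
This is \eqref{eq:SPDE} with $F(v)=\mathsf f\circ v$ and $B(v)u=(\mathsf b\circ v)\,Qu$.

Space-time white noise is the case $d=\beta=1$, $Q=\operatorname{Id}$. For $\beta<d$, take $U=L^2(\R^d)$, and let $Q$ be the Riesz potential of order $(d-\beta)/2$ followed by restriction to $\cO$. This operator is admissible by the Hardy--Littlewood--Sobolev inequality. It produces noise whose spatial covariance is a multiple of $|x-y|^{-\beta}$.

For $M\in\N$ let $P_M$ be the projection onto the functions $\prod_{i=1}^d\sin(\pi n_ix_i)$ with $1\le n_i\le M$, and let $P_\infty=\operatorname{Id}$. Let $Y^{N,M}$ be the scheme of Section~\ref{sec:setS} with $S=P_Me^{hA}$ or $S=P_M(1-hA)^{-1}$.

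\subsection{Weak convergence in time and space}

\begin{theorem}\label{thm:heat}
Assume the setting in Section~\ref{sec:setH}. There is $C<\infty$ such that, for all $N\in\N$, $M\in\N\cup\{\infty\}$, and all $\varphi\colon V\to\R$ with $\tf\varphi<\infty$,
\[
\big|\E[\varphi(X_T)]-\E[\varphi(Y^{N,M}_N)]\big|\le C\tf\varphi\big(N^{-1}+M^{-2}\big)^{\frac{1+\alpha}2\left(1-\frac\beta2-\frac dp\right)} .
\]
\end{theorem}

\begin{proof}
We first verify \eqref{eq:coeff}. H\"older's inequality gives
\[
\|(\mathsf b'(v)-\mathsf b'(w))z\|_{L^{p/2}}\le[\mathsf b']_\alpha\|v-w\|_{L^p}^\alpha\|z\|_{L^p}.
\]
Hence $v\mapsto\mathsf b\circ v$ is Fr\'echet differentiable from $L^p(\cO)$ to $L^{p/2}(\cO)$, with finite $\|\cdot\|_{1,\alpha}$-norm. The same holds for $\mathsf f$.

The Dirichlet heat kernel is dominated by the Gaussian kernel $\mathsf g_t$ on $\R^d$, and $\|\mathsf g_t\|_{L^a}\le Ct^{-\frac d2(1-1/a)}$ for $a\ge1$. By Young's inequality, $\|e^{tA}\|_{L(L^{p/2},L^p)}\le Ct^{-d/(2p)}$. Thus $\|e^{tA}F\|_{1,\alpha}\le Ct^{-\kappa}$.

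For $B$ we use the following criterion \cite[Lemma~2.1]{NVW08}. If $\Phi\in L(U,L^p)$ and $z\in L^p$ satisfy $|\Phi u|\le\|u\|z$ almost everywhere for each $u\in U$, then $\|\Phi\|_{\gamma(U,L^p)}\le C_p\|z\|_{L^p}$. Let $\sigma\in(1,2]$ be the conjugate exponent of $2d/\beta$. For $w\in L^{p/2}(\cO)$, extended by zero, H\"older's inequality gives
\[
|e^{tA}(w\,Qu)|\le\|Q\|\,\|u\|\,\big(\mathsf g_t^\sigma*|w|^\sigma\big)^{1/\sigma}.
\]
The criterion and Young's inequality, with $1/a=1/\sigma-1/p$, yield
\[
\|u\mapsto e^{tA}(w\,Qu)\|_{\gamma(U,V)}\le C\|\mathsf g_t\|_{L^a}\|w\|_{L^{p/2}}\le Ct^{-\frac\beta4-\frac d{2p}}\|w\|_{L^{p/2}} .
\]
This bound is integrable at $t=0$, so $B(v)$ defines an element of $L(U,V_{-1})$. It also shows that $\|e^{tA}B\|_{1,\alpha}\le Ct^{-\kappa/2}$. Hence \eqref{eq:coeff} holds with $k(t)=Ct^{-\kappa}$.

We next consider the projections. For $d=1$ they are uniformly bounded on $L^p$ by the theorem of M.~Riesz. Summation by parts gives
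\[
(1-P_M)(-A)^{-1}=\pi^{-2}\sum_{n>M}\big(n^{-2}-(n+1)^{-2}\big)(P_n-P_M),
\]
and this operator has norm at most $CM^{-2}$. Consequently,
\[
\|P_M\|\le C,\qquad\|(1-P_M)e^{tA}\|\le C\min\{1,M^{-2}/t\}.
\]
For $d>1$, both $P_M$ and $e^{tA}$ are products of commuting one-dimensional operators. The same bounds then follow from Fubini's theorem and a telescoping sum over the coordinates.

By Lemma~\ref{lem:schemes}, condition \eqref{eq:scheme} holds with $\tau=\min\{T,h+M^{-2}\}$. Theorem~\ref{thm:SPDE} gives the result.
\end{proof}

If $\xi$ is bounded and $\varphi$ is defined on some $L^{p_0}(\cO)$ with $p_0<\infty$, then $p$ can be taken arbitrarily large. For $\alpha=1$ this gives every weak rate below $1-\beta/2$ in time and below $2-\beta$ in space. The case $d=\beta=1$, $M=\infty$ recovers \cite[Theorem~1.1]{HJK}, with one Lipschitz continuous derivative in place of four.

\end{document}
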